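\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hardy inequalities on minimal submanifolds]{Sharp fractional Hardy inequalities\\ on minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

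\begin{abstract}
We show that the fractional Hardy inequality of Frank and Seiringer remains true, with the Euclidean constant and for all $1\le p<N/s$, when $\R^N$ is replaced by a minimal submanifold of any codimension, or by a stationary varifold. Equality is possible only on a plane. The proof replaces the ground state substitution by a comparison inequality for the resolvent on pairs of sets. It also applies to submanifolds with boundary, to weights that are singular on a convex set, and to Cartan--Hadamard manifolds. The calibration behind the comparison is constructed in the appendix.
\end{abstract}

\maketitle

\section{Introduction and main results}

The usual proof of Hardy's inequality needs very little of the geometry of $\R^N$, namely that the position vector has divergence $N$. This identity persists on an $N$-dimensional minimal submanifold $M\subset\R^d$. Consequently, for $1\le p<N$ and $u\in C_c^1(M)$,
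\begin{equation}\label{eq:local}
\int_M |\nabla_M u|^p\,d\cH^N\ \ge\ \left(\frac{N-p}{p}\right)^p\int_M\frac{|u(x)|^p}{|x|^p}\,d\cH^N(x)\,,
\end{equation}
with the constant that is sharp in the flat case. This was found by Carron \cite{Ca} for $p=2$; see \cite{BMV,CM} for general $p$.

The subject of this paper is the corresponding question for fractional Sobolev spaces. In the flat case it was settled by Frank and Seiringer \cite[Thm.~1.1]{FS}, the case $p=2$ going back to Herbst \cite{H}. For $0<s<1$ and $p\ge1$ they proved
\begin{equation}\label{eq:fs}
\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\ \ge\ \cC_{N,s,p}\int_{\R^N}\frac{|u(x)|^p}{|x|^{ps}}\,dx\,.
\end{equation}
Here $u$ lies in the completion of $C_c^\infty(\R^N)$ if $ps<N$, and in that of $C_c^\infty(\R^N\setminus\{0\})$ if $ps>N$. They showed that the best constant is
\begin{equation}\label{eq:const}
\cC_{N,s,p}=2\int_0^1 r^{ps-1}\bigl|1-r^{(N-ps)/p}\bigr|^p\int_{\Sph^{N-1}}\frac{d\sigma}{|e-r\sigma|^{N+ps}}\,dr\,,
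\end{equation}
where, as everywhere below, $e$ is a fixed unit vector. Our main result says that for $ps<N$ flatness can be replaced by minimality at no cost in the constant.

No smoothness is needed, and we work with rectifiable varifolds; see \cite{Si}. Let $1\le N\le d$, let $\cO\subset\R^d$ be open, and let $\mu=\theta\,\cH^N|_M$ be a Radon measure on $\cO$, where $M\subset \cO$ is a countably $N$-rectifiable Borel set and $\theta\ge1$. Let $\Pi(x)$ be the orthogonal projection onto the approximate tangent space $T_xM$. We call $\mu$ a \emph{stationary $N$-varifold in $\cO$} if
\begin{equation}\label{eq:stat}
\int \Div_M Y\,d\mu=0\quad\text{for all } Y\in C_c^1(\cO;\R^d)\,,\qquad \Div_MY:=\tr(\Pi\,\nabla Y)\,.
\end{equation}
The normalization $\theta\ge1$ is part of this definition. Examples are properly immersed minimal submanifolds, complex analytic varieties and area minimizing currents. A Borel function $u$ is said to \emph{vanish at infinity} if $\mu(\{|u|>t\})<\infty$ for every $t>0$.

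\begin{theorem}[\textbf{Sharp Hardy inequality on minimal submanifolds}]\label{main}
Let $0<s<1$, $1\le p<N/s$, and let $\mu$ be a stationary $N$-varifold in $\R^d$. Then every $u$ vanishing at infinity satisfies
\begin{equation}\label{eq:main}
\iint\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,d\mu(x)\,d\mu(y)\ \ge\ \cC_{N,s,p}\int\frac{|u(x)|^p}{|x|^{ps}}\,d\mu(x)
\end{equation}
with $\cC_{N,s,p}$ from \eqref{eq:const}. No larger constant is admissible. If the two sides are finite, non-zero and equal, then $\mu$ is Lebesgue measure on an $N$-dimensional linear subspace.
\end{theorem}

The origin need not belong to $M$, and nothing is assumed about codimension, singularities or volume growth. The last assertion reduces the cases of equality to the flat ones, which are determined in \cite{FS}. The constant is best possible not only for planes, but for each individual $\mu$ with Euclidean volume growth that has a tangent plane of multiplicity one at the origin; see Subsection \ref{sec:sharp}. The range of $p$ is best possible as well. For $p>N/s$ the inequality fails, with any positive constant, on a plane that misses the origin. It does hold in that range on stationary cones, as we show in Subsection \ref{sec:cones}.

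\bigskip

Inequality \eqref{eq:fs} has been developed in many directions within Euclidean space. There are sharp versions for convex domains \cite{LS,BBZ}, with power weights \cite{DK1}, with angular weights \cite{Ro} and with a singularity along a subspace \cite{KS}, as well as remainder and stability estimates \cite{DK2,BGS}. On curved hypersurfaces, Sobolev inequalities for double integrals like the one in \eqref{eq:main} were obtained, without sharp constants, by Cabr\'e and Cozzi \cite{CC} and by Cabr\'e, Cozzi and Csat\'o \cite{CCC}. We are not aware of an earlier sharp fractional Hardy inequality on minimal submanifolds.

The standard tools do not seem to give Theorem \ref{main}. Symmetrization is available whenever the sharp isoperimetric inequality is, for instance in the setting of Brendle's theorem \cite{Br}. However, if $0\in M$, then $\mu(\{|x|<r\})$ is in general larger than the volume of a flat ball, so rearranging the weight costs a power of the density of $\mu$ at infinity. That density can be infinite. The proof in \cite{FS}, on the other hand, uses that $\omega(x)=|x|^{-(N-ps)/p}$ solves the Euler--Lagrange equation. On $M$ this function need not even be a supersolution. For example, let $2<p<N$ and let $M$ be a plane at distance one from the origin. At the point nearest to the origin the tangential gradient of $\omega$ vanishes. The fractional $p$-Laplacian of $\omega$ therefore stays bounded there as $s\to1$, while $\cC_{N,s,p}\to\infty$.

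Our argument uses no ground state on $M$. We bound the kernel from below by a superposition of resolvent kernels, and we reduce the Hardy inequality, for all $p$ and $s$ at once, to an inequality for the resolvent between two arbitrary sets. The latter is proved by testing the resolvent equation with a non-linear function of its solution. The method gives the following more general statement.

\begin{theorem}[\textbf{Boundaries and convex singular sets}]\label{general}
Let $\mu$ be a stationary $N$-varifold in an open set $\cO\subset\R^d$, and put $\delta(x):=\dist(x,\R^d\setminus\cO)\in(0,\infty]$. Let $K\subset\R^d$ be a non-empty closed convex set of dimension $j<N$, and let $0<s<1$ and $1\le p<(N-j)/s$. Then every $u$ vanishing at infinity satisfies
\begin{align}\label{eq:general}
&\iint\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,d\mu(x)\,d\mu(y)+\mathcal B_{N,ps}\int\frac{|u|^p}{\delta^{ps}}\,d\mu\notag\\
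&\qquad\ge\ \pi^{j/2}\,\frac{\Gamma\bigl(\frac{N-j+ps}2\bigr)}{\Gamma\bigl(\frac{N+ps}2\bigr)}\ \cC_{N-j,s,p}\int\frac{|u(x)|^p}{\dist(x,K)^{ps}}\,d\mu(x)\,,
\end{align}
where $\mathcal B_{N,ps}$, given in \eqref{eq:B}, depends only on $N$ and $ps$.
\end{theorem}

For $\cO=\R^d$ the second term on the left is absent. The constant on the right is then the one that Kijaczko and Sahu \cite{KS} showed to be sharp when $M$ is a plane and $K$ is a subspace of it. Local inequalities with such distance weights are studied in \cite{BFT}.

If $M$ has a boundary, a correction is needed, and for $ps<1$ it cannot be supported on the boundary. Indeed, on a flat ball the constant function can be cut off in a boundary layer of width $\epsilon$ with energy $O(\epsilon^{1-ps})$. We do not claim that $\mathcal B_{N,ps}$ is optimal, and we do not treat submanifolds with non-zero mean curvature.

In Section \ref{sec:general} we prove the comparison inequality and deduce a Hardy inequality in an abstract setting. Section \ref{sec:proof} specializes it to varifolds and contains the proofs of Theorems \ref{main} and \ref{general}. The test functions are constructed in Appendix \ref{sec:app}.

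\section{Comparison of resolvents}\label{sec:general}

\subsection{General Hardy inequalities}

Let $X$ be a Riemannian manifold, not necessarily complete, let $\mu$ be a Radon measure on $X$, and let $\Pi$ be a Borel field of orthogonal projections of the tangent spaces. We write $D\phi:=\Pi\nabla\phi$.

\begin{assumption}\label{ass}
The operator $D$ on $C_c^1(X)$ is closable in $L_2(\mu)$. Moreover, $n\ge1$ is an integer and $\rho\in C^1(X)$ is a positive function with $|D\rho|\le1$ $\mu$-a.e. and
\begin{equation}\label{eq:ass}
\int\bigl(\rho\,D\rho\cdot D\phi+n\phi\bigr)\,d\mu\le0\qquad\text{for all } 0\le\phi\in C_c^1(X)\,.
\end{equation}
\end{assumption}

Condition \eqref{eq:ass} is the weak form of $\Delta\rho^2\ge2n$. It is essential for us that $|D\rho|<1$ is allowed, since on a stationary varifold in $\R^d$ the function $|x|$ has tangential gradient of unit length only if the varifold is a cone.

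For open $\Omega\subset X$ let $H_\Omega$ be the closure of $C_c^1(\Omega)$ in the graph norm of $D$. For $m>0$ and $f\in L_2(\mu)$ let $R_m^\Omega f$ be the unique $w\in H_\Omega$ with
\begin{equation}\label{eq:res}
\int\bigl(m^{-2}Dw\cdot D\phi+w\phi\bigr)\,d\mu=\int f\phi\,d\mu\qquad\text{for all }\phi\in H_\Omega\,.
\end{equation}
The operator $R_m:=R_m^X$ is self-adjoint, non-negative and injective. We use three standard facts about Dirichlet forms; see \cite[Sects.~1.4, 3.1]{FOT}.
\begin{enumerate}
\item[(a)] If $0\le f\le1$, then $0\le R_m^\Omega f\le1$. Moreover, $R_m^\Omega f\to R_mf$ in $L_2(\mu)$ as $\Omega$ exhausts $X$, because $R_m^\Omega f$ is the orthogonal projection of $R_mf$ onto $H_\Omega$ for the inner product in \eqref{eq:res}.
\item[(b)] There is a symmetric Radon measure $\pi_m$ on $X\times X$ such that $\iint f(x)h(y)\,d\pi_m=\int f\,R_mh\,d\mu$. Its marginals are $(1-\tau_m)\mu$ for a function $0\le\tau_m\le1$. One writes $1-\tau_m=R_m1$.
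\item[(c)] Every $w\in H_\Omega$ with $0\le w\le1$ is a limit in $H_\Omega$ of functions from $C_c^1(\Omega)$ with values in $[0,1]$.
\end{enumerate}
Let $\Omega$ be relatively compact, let $w$ be as in (c), and let $\Phi\in C^1([0,1]\times(0,\infty))$ with $\Phi(0,\cdot)=0$. It follows from (c) that $\Phi(w,\rho)\in H_\Omega$, that the chain rule holds, and that \eqref{eq:ass} applies to $\Phi(w,\rho)$ if $\Phi\ge0$.

Let $G=G^{(n)}$ be the convolution kernel of $(1-\Delta)^{-1}$ in $\R^n$,
$$
G(z)=\int_0^\infty e^{-t}\,(4\pi t)^{-n/2}e^{-|z|^2/4t}\,dt\,.
$$
It is a radially decreasing probability density, which we also regard as a function of $|z|$. With $G_m(z):=m^nG(mz)$ one computes
\begin{equation}\label{eq:sub}
\int_0^\infty G_m(z)\,m^{ps-1}\,dm=\frac{c_n}{|z|^{n+ps}}\,,\qquad
c_n:=\frac{2^{ps-1}}{\pi^{n/2}}\,\Gamma\bigl(1+\tfrac{ps}2\bigr)\,\Gamma\bigl(\tfrac{n+ps}2\bigr)\,.
\end{equation}
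This suggests the energies
\begin{align*}
E_m[u]&:=\iint|u(x)-u(y)|^p\,d\pi_m(x,y)+2\int|u|^p\,\tau_m\,d\mu\,,\\
E[u]&:=\int_0^\infty E_m[u]\,m^{ps-1}\,dm\,.
\end{align*}

\begin{proposition}\label{hardy}
Let Assumption \ref{ass} hold, and let $0<s<1$ and $1\le p<n/s$. Then every $u$ vanishing at infinity satisfies
\begin{equation}\label{eq:hardy}
E[u]\ \ge\ c_n\,\cC_{n,s,p}\int\frac{|u|^p}{\rho^{ps}}\,d\mu\,.
\end{equation}
\end{proposition}

We derive this from a statement in which neither $p$ nor $s$ appears. For $\kappa>0$ and $r>0$ put
$$
F_\kappa(r):=\int_{\{y\in\R^n:\ |y|<\kappa r\}}G(re-y)\,dy\,.
$$

\begin{proposition}\label{sets}
Let Assumption \ref{ass} hold. Then for all $m,\kappa>0$ and all Borel sets $A,B\subset X$ of finite measure,
\begin{equation}\label{eq:sets}
\pi_m(A\times B)\ \le\ \int_AF_\kappa(m\rho)\,d\mu+\int_BF_{1/\kappa}(m\rho)\,d\mu\,.
\end{equation}
\end{proposition}

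In $\R^n$ with $\rho=|x|$ this is obvious, since one can split $A\times B$ according to whether $|y|<\kappa|x|$ or not. The proposition says that the resulting bound survives in general, although we do not exhibit a corresponding splitting. The proofs are in Subsection \ref{sec:proofs}.

\subsection{Example}

Let $X$ be an $n$-dimensional Cartan--Hadamard manifold or, more generally, a minimally immersed $n$-dimensional submanifold of a Cartan--Hadamard manifold. Let $\mu$ be its volume measure and $\Pi$ the identity. Let $r$ be the distance from a point of the ambient manifold. The Hessian comparison theorem gives $\Delta_Xr^2\ge2n$, so Assumption \ref{ass} holds for $\rho=(r^2+\epsilon^2)^{1/2}$. If $X$ is stochastically complete, with heat kernel $P_t$, then $\tau_m=0$ and $\pi_m$ has density $m^2\int_0^\infty e^{-m^2t}P_t\,dt$. Letting $\epsilon\to0$ in \eqref{eq:hardy} we obtain
\begin{align*}
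&\int_0^\infty\!\!\iint_{X\times X}|u(x)-u(y)|^p\,P_t(x,y)\,d\mu(x)\,d\mu(y)\,\frac{dt}{t^{1+ps/2}}\\
&\qquad\ge\ \frac{2^{ps}}{\pi^{n/2}}\,\Gamma\bigl(\tfrac{n+ps}2\bigr)\,\cC_{n,s,p}\int_X\frac{|u|^p}{r^{ps}}\,d\mu\,.
\end{align*}
For $X=\R^n$ this is exactly \eqref{eq:fs}.

\subsection{The local case}

It may help to recall how Assumption \ref{ass} enters the known proof of \eqref{eq:local}, say for $1<p<n$. Inserting $\phi=|u|^p\rho^{-p}$ into \eqref{eq:ass} gives
$$
\int\Bigl(n-p+p\,\bigl(1-|D\rho|^2\bigr)\Bigr)\frac{|u|^p}{\rho^p}\,d\mu\ \le\ p\int|Du|\,\frac{|u|^{p-1}}{\rho^{p-1}}\,d\mu\,,
$$
and H\"older's inequality finishes the proof. What matters is that $1-|D\rho|^2$ comes with a favorable sign.

Below we insert a function of $R_m^\Omega\one_B$ and $\rho$ instead. It is built from the Euclidean solutions for concentric balls, in the manner of the classical calibrations by a field of extremals; see, e.g., \cite{ABD}. The idea of comparing with radial solutions level by level is familiar from Talenti's work \cite{Ta}. The main point will again be the sign of the coefficient of $1-|D\rho|^2$.

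\subsection{Proof of Propositions \ref{hardy} and \ref{sets}}\label{sec:proofs}

The following lemma is proved in Appendix \ref{sec:app}. In it, $\rho$ denotes a real variable.

\begin{lemma}\label{calib}
Let $n\ge1$ and $\kappa\ge1$. There are non-negative functions $\chi,\Psi\in C^1([0,1]\times(0,\infty))$ and a continuous function $g$ of the variables $(\zeta,\rho)$, all vanishing for $\zeta=0$, such that, with
\begin{equation}\label{eq:S}
S:=\bigl(\chi-F_\kappa(\rho)\bigr)_++\bigl(\zeta-F_{1/\kappa}(\rho)\bigr)_+-\zeta\chi\,,
\end{equation}
one has $\partial_\zeta\chi\ge0$ and
\begin{align}
\partial_\rho\chi+\partial_\zeta\Psi&=2g\,\partial_\zeta\chi\,,\label{eq:c1}\\
\partial_\rho\Psi+\frac{n-1}{\rho}\,\Psi&=S+g^2\,\partial_\zeta\chi\,,\label{eq:c2}\\
\frac n\rho\,\Psi&\ge S\,.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{sets}]
The conditions in Assumption \ref{ass} are unchanged if $D$ is replaced by $D/m$ and $\rho$ by $m\rho$, so we give the proof for $m=1$. Since $\pi_1$ is symmetric, it suffices to show for $\kappa\ge1$ that
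\begin{equation}\label{eq:goal}
\int_AR_1\one_B\,d\mu\le\int_AF_{1/\kappa}(\rho)\,d\mu+\int_BF_\kappa(\rho)\,d\mu\,.
\end{equation}
Let $\Omega$ be relatively compact and $w:=R_1^\Omega\one_B$, so that $0\le w\le1$. All functions from Lemma \ref{calib} will be evaluated at $(w,\rho)$. Equation \eqref{eq:res} with $\phi=\chi$ reads
$$
\int(\one_B-w)\,\chi\,d\mu=\int\bigl(\partial_\zeta\chi\,|Dw|^2+\partial_\rho\chi\ D\rho\cdot Dw\bigr)\,d\mu\,.
$$
Inequality \eqref{eq:ass} with $\phi=\Psi/\rho$ reads
$$
0\ge\int\Bigl(\partial_\zeta\Psi\ D\rho\cdot Dw+\Bigl(\partial_\rho\Psi-\frac\Psi\rho\Bigr)|D\rho|^2+\frac n\rho\,\Psi\Bigr)\,d\mu\,.
$$
We add the two relations and complete the square by means of \eqref{eq:c1} and \eqref{eq:c2}. The result is
\begin{align*}
&\int(\one_B-w)\,\chi\,d\mu\\
&\qquad\ge\int\Bigl(\partial_\zeta\chi\,|Dw+g\,D\rho|^2+\bigl(1-|D\rho|^2\bigr)\Bigl(\frac n\rho\,\Psi-S\Bigr)+S\Bigr)\,d\mu\,.
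\end{align*}
By \eqref{eq:c3} the right side is at least $\int S\,d\mu$. After inserting \eqref{eq:S} the term $w\chi$ cancels, and we find
\begin{align*}
\int_B\chi\,d\mu&\ge\int\bigl(\chi-F_\kappa(\rho)\bigr)_+\,d\mu+\int\bigl(w-F_{1/\kappa}(\rho)\bigr)_+\,d\mu\\
&\ge\int_B\bigl(\chi-F_\kappa(\rho)\bigr)\,d\mu+\int_A\bigl(w-F_{1/\kappa}(\rho)\bigr)\,d\mu\,.
\end{align*}
This is \eqref{eq:goal} with $R_1^\Omega$ in place of $R_1$. It remains to let $\Omega$ exhaust $X$.
\end{proof}

To pass from sets to functions we use an elementary formula. Let $J(t):=|t|^{p-1}\sgn t$ and
$$
\gamma(\lambda):=J\bigl(1-\lambda^{-1/p}\bigr)\,,\qquad\lambda>0\,.
$$
This function is non-decreasing and tends to $1$ at infinity. For $p=1$ the measure $d\gamma$ is twice the Dirac mass at $1$.

\begin{lemma}\label{numbers}
For $\xi,\eta\ge0$ and for $0<t\ne1$,
\begin{align}
\bigl|\xi^{1/p}-\eta^{1/p}\bigr|^p&=\xi+\eta-\int_0^\infty\min\{\xi,\lambda\eta\}\,d\gamma(\lambda)\,,\label{eq:num1}\\
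2\gamma(t)&=2-\int_0^\infty\bigl(\one_{\{t<\lambda\}}+\lambda\one_{\{t<1/\lambda\}}\bigr)\,d\gamma(\lambda)\,.\label{eq:num2}
\end{align}
\end{lemma}

\begin{proof}
Both identities are clear for $p=1$, so let $p>1$. In \eqref{eq:num1} we may assume $\eta=1$. Then both sides equal $1$ at $\xi=0$ and have derivative $\gamma(\xi)$. Next, the function
$$
\gamma'(\lambda)=\tfrac{p-1}p\,\bigl|1-\lambda^{-1/p}\bigr|^{p-2}\lambda^{-1-1/p}
$$
satisfies $\lambda\gamma'(\lambda)=\lambda^{-2}\gamma'(1/\lambda)$. Hence each of the two terms under the integral in \eqref{eq:num2} contributes $1-\gamma(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hardy}]
Replacing $u$ by $\min\{(|u|-\epsilon)_+,1/\epsilon\}$ does not increase $E$. By monotone convergence we may therefore assume that $u\ge0$ and $v:=u^p\in L_1(\mu)$. By \eqref{eq:num1},
\begin{equation}\label{eq:Em}
E_m[u]=2\int v\,d\mu-\int_0^\infty\!\!\iint\min\{v(x),\lambda v(y)\}\,d\pi_m(x,y)\,d\gamma(\lambda)\,.
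\end{equation}
We apply \eqref{eq:sets} with $A=\{v>t\}$ and $B=\{\lambda v>t\}$ and integrate over $t>0$. For every $\kappa>0$ this gives
$$
\iint\min\{v(x),\lambda v(y)\}\,d\pi_m\le\int v\,\bigl(F_\kappa(m\rho)+\lambda F_{1/\kappa}(m\rho)\bigr)\,d\mu\,.
$$
Let $\alpha:=(n-ps)/p>0$ and choose $\kappa=\lambda^{1/(\alpha p)}$. We insert the definition of $F_\kappa(r)$ and use \eqref{eq:num2} with $t=(|y|/r)^{\alpha p}$. In this way \eqref{eq:Em} yields
\begin{equation}\label{eq:V}
E_m[u]\ge\int V(m\rho)\,v\,d\mu\,,\qquad V(r):=2\int_{\R^n}J\Bigl(1-\frac{r^\alpha}{|y|^\alpha}\Bigr)\,G(re-y)\,dy\,.
\end{equation}

The integral defining $V$ converges absolutely, with a bound independent of $r$. Indeed, the factor $J$ is bounded for $|y|\ge r/2$. Since $\alpha(p-1)<n$, the region $|y|<r/2$ contributes at most a constant times $r^nG(r/2)$, which is bounded. We may therefore integrate \eqref{eq:V} over $0<m<\Lambda$ and use Fubini's theorem to get
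\begin{equation}\label{eq:Z}
E[u]\ge\int Z(\Lambda\rho)\,\frac{v}{\rho^{ps}}\,d\mu\,,\qquad Z(L):=\int_0^LV(r)\,r^{ps-1}\,dr\,.
\end{equation}

What remains is a computation in $\R^n$. With $\omega(x)=|x|^{-\alpha}$,
\begin{align*}
|\Sph^{n-1}|\,Z(L)&=2\iint_{\{|x|<L\}}\omega(x)\,J\bigl(\omega(x)-\omega(y)\bigr)\,G(x-y)\,dx\,dy\\
&\ge\iint_{\{|x|,|y|<L\}}|\omega(x)-\omega(y)|^p\,G(x-y)\,dx\,dy\,.
\end{align*}
Here we dropped the region $|y|\ge L$, where the integrand is positive, and symmetrized the rest. As $L\to\infty$, the last integral increases to
\begin{align*}
&2\,|\Sph^{n-1}|\int_0^1t^{n-1}(t^{-\alpha}-1)^p\int_{\Sph^{n-1}}\int_0^\infty G\bigl(r|e-t\sigma|\bigr)\,r^{n+ps-1}\,dr\,d\sigma\,dt\\
&\qquad=|\Sph^{n-1}|\,c_n\,\cC_{n,s,p}\,,
\end{align*}
by \eqref{eq:sub} and \eqref{eq:const}. We insert the lower bound for $Z$ into \eqref{eq:Z} and let $\Lambda\to\infty$. Monotone convergence gives \eqref{eq:hardy}.
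\end{proof}

\section{Proof of the Hardy inequality on varifolds}\label{sec:proof}

In this section $\mu$ is a stationary $N$-varifold in $X=\cO$, and $\Pi$ is the projection onto its tangent space. Applying \eqref{eq:stat} to $\phi Y$ gives
\begin{equation}\label{eq:parts}
\int\bigl(D\phi\cdot Y+\phi\,\Div_MY\bigr)\,d\mu=0\,,\qquad\phi\in C_c^1(\cO)\,,\ Y\in C^1(\cO;\R^d)\,.
\end{equation}
Thus $D$ has a densely defined adjoint and is closable. We put $\Delta_M\phi:=\tr(\Pi\,\nabla^2\phi)$. By \eqref{eq:parts} and density,
\begin{equation}\label{eq:parts2}
\int Dw\cdot D\phi\,d\mu=-\int w\,\Delta_M\phi\,d\mu
\end{equation}
for $w\in H_\Omega$ and $\phi\in C^2(\cO)$, provided that $\Omega$ is relatively compact in $\cO$ or $\phi$ has compact support.

\subsection{The resolvent kernel}

We first compare $E$ with the double integral in \eqref{eq:main}. For smooth minimal submanifolds the required bound follows from the heat kernel comparison of Cheng, Li and Yau \cite{CLY}. We adapt their computation to varifolds and retain a term that will identify the cases of equality. From now on $G=G^{(N)}$, and
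$$
\mathcal I(t):=\frac1{|\Sph^{N-1}|}\int_{\Sph^{N-1}}\exp(t\sigma_1)\,d\sigma\,.
$$
This is the radial solution of $\Delta\mathcal I=\mathcal I$ in $\R^N$ with $\mathcal I(0)=1$. It grows exponentially, and we set $1/\mathcal I(\infty):=0$.

\begin{lemma}\label{kernel}
Let $m>0$. There is a function $q_m(x,y)\ge0$, which vanishes only if $x-y\in T_yM$, such that for every Borel set $B$ of finite measure and $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:kernel}
R_m\one_B(x)+\int q_m(x,y)\,R_m\one_B(y)\,d\mu(y)\le\int_BG_m(|x-y|)\,d\mu(y)\,.
\end{equation}
In particular, $d\pi_m\le G_m(|x-y|)\,d\mu(x)\,d\mu(y)$. Moreover,
\begin{equation}\label{eq:tau}
\tau_m\le1/\mathcal I(m\delta)\qquad\mu\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
After a dilation of the varifold we may assume that $m=1$.

\emph{Step 1.} Let $\Omega$ be relatively compact in $\cO$ and $w:=R_1^\Omega\one_B$. We claim that
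\begin{equation}\label{eq:subsol}
\int w\,(\phi-\Delta_M\phi)\,d\mu\le\int_B\phi\,d\mu\qquad\text{for all }0\le\phi\in C^2(\cO)\,.
\end{equation}
Let $\eta(t):=t/(t+\epsilon)$ and $\hat\eta(t):=\int_0^t\eta$. We test \eqref{eq:res} with $\eta(w)\phi$, drop the non-negative term $\eta'(w)\phi|Dw|^2$, and apply \eqref{eq:parts2} to $\hat\eta(w)$. This gives
$$
\int\bigl(w\,\eta(w)\,\phi-\hat\eta(w)\,\Delta_M\phi\bigr)\,d\mu\le\int_B\phi\,d\mu\,,
$$
and \eqref{eq:subsol} follows as $\epsilon\to0$.

\emph{Step 2.} Fix $x$ and put $h_t(y):=(4\pi t)^{-N/2}e^{-|x-y|^2/4t}$ for $y\in\R^d$. Then
$$
\Delta_Mh_t=\partial_th_t-\frac{|(1-\Pi(y))(x-y)|^2}{4t^2}\,h_t\,.
$$
Hence $\phi:=\int_\epsilon^\infty e^{-t}h_t\,dt$ satisfies $0\le\phi(y)\le G(|x-y|)$ and
$$
\phi-\Delta_M\phi=e^{-\epsilon}h_\epsilon+|(1-\Pi(y))(x-y)|^2\int_\epsilon^\infty\frac{e^{-t}h_t}{4t^2}\,dt\,.
$$
As $\epsilon\to0$ the last term increases to a limit, which we call $q_1(x,y)$.

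By rectifiability and the Lebesgue--Besicovitch theorem, for $\mu$-a.e.\ $x$ the integral $\int_{\{|y-x|<r\}}w\,d\mu$, divided by the volume of a ball of radius $r$ in $\R^N$, tends to $\theta(x)w(x)$ as $r\to0$. Writing $h_\epsilon$ as a superposition of characteristic functions of balls and using Fatou's lemma, we obtain
$$
\liminf_{\epsilon\to0}\int w\,h_\epsilon\,d\mu\ge\theta(x)w(x)\ge w(x)\,.
$$
Thus \eqref{eq:subsol} gives \eqref{eq:kernel} with $R_1^\Omega$ in place of $R_1$. We let $\Omega$ exhaust $\cO$ along a sequence for which $R_1^\Omega\one_B$ converges a.e., and use Fatou's lemma once more. This proves \eqref{eq:kernel}. The bound on $\pi_1$ follows on product sets, and hence on all Borel sets.

\emph{Step 3.} The function $\mathcal I$ is a power series in $t^2$ with positive coefficients, say $\mathcal I(t)=Q(t^2)$. For any $z$ it follows that
$$
\Delta_M\,\mathcal I(|y-z|)=2NQ'+4|\Pi(y)(y-z)|^2Q''\le2NQ'+4|y-z|^2Q''=\mathcal I(|y-z|)\,.
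$$
Let $z\in\cO$, $0<r<\delta(z)$ and $f(y):=1-\mathcal I(|y-z|)/\mathcal I(r)$. Then $f-\Delta_Mf\le1$. Let $\eta$ now be a smooth convex function with $\eta=0$ on $(-\infty,0]$ and $0\le\eta'\le1$. Then $\phi:=\eta(f)\in C_c^2(\cO)$ and
$$
\phi-\Delta_M\phi\le\eta'(f)\,(f-\Delta_Mf)\le1\,.
$$
By \eqref{eq:parts2}, $\phi=R_1(\phi-\Delta_M\phi)\le1-\tau_1$. Letting $\eta(t)\to t_+$ we find $\tau_1(y)\le\mathcal I(|y-z|)/\mathcal I(r)$ for $\mu$-a.e.\ $y$. Taking the infimum over a countable dense set of pairs $(z,r)$ gives \eqref{eq:tau}.
\end{proof}

\subsection{Proof of the inequalities}

Let $K$ be as in Theorem \ref{general}. We claim that Assumption \ref{ass} holds with
$$
n:=N-j\,,\qquad\rho(x):=\bigl(\dist(x,K)^2+\epsilon^2\bigr)^{1/2}\,.
$$
Clearly $\rho$ is of class $C^1$ and $|D\rho|\le1$. Choose coordinates $x=(x',x'')\in\R^j\times\R^{d-j}$ with $K\subset\{x''=0\}$. Then $\rho^2$ is the sum of $|x''|^2$ and a convex function, and the same is true of any mollification $f$ of $\rho^2$. If $P'$ is the projection onto the first factor, then
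$$
\Delta_Mf\ge2\tr\bigl(\Pi(1-P')\bigr)\ge2(N-j)\,.
$$
We use \eqref{eq:parts} with $Y=\frac12\nabla f$ and let $f\to\rho^2$ locally in $C^1$. This proves \eqref{eq:ass}.

On the other hand, by Lemma \ref{kernel} and \eqref{eq:sub},
\begin{equation}\label{eq:upper}
c_N^{-1}E[u]\le\iint\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,d\mu(x)\,d\mu(y)+\mathcal B_{N,ps}\int\frac{|u|^p}{\delta^{ps}}\,d\mu
\end{equation}
with
\begin{equation}\label{eq:B}
\mathcal B_{N,ps}:=\frac2{c_N}\int_0^\infty\frac{t^{ps-1}}{\mathcal I(t)}\,dt<\infty\,.
\end{equation}
Combining \eqref{eq:upper} with Proposition \ref{hardy} and letting $\epsilon\to0$ gives \eqref{eq:general} with the constant $c_{N-j}\,\cC_{N-j,s,p}/c_N$, which is the one stated. This proves Theorem \ref{general}. The choice $\cO=\R^d$, $K=\{0\}$ gives \eqref{eq:main}.

Suppose now that the two sides of \eqref{eq:main} are finite, non-zero and equal. Then equality holds in \eqref{eq:upper}. So for some $m>0$, in fact for almost every one, the measures $d\pi_m$ and $G_m\,d\mu\,d\mu$ coincide on $\{u(x)\ne u(y)\}$. Choose $t>0$ such that $A:=\{|u|>t\}$ has positive, finite measure. Its complement $A^c$ has infinite measure, since otherwise the constant function would violate \eqref{eq:main}.

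For $B\subset A^c$ of finite measure, integration of \eqref{eq:kernel} over $A$ gives
$$
\int_A\int q_m(x,y)\,R_m\one_B(y)\,d\mu(y)\,d\mu(x)=0\,.
$$
We have $R_m\one_B>0$ a.e.\ on $B$. Indeed, if this function vanishes on $B'\subset B$, then $\int\one_{B'}R_m\one_{B'}\,d\mu=0$, and $\mu(B')=0$ because $R_m$ is non-negative and injective. Therefore $q_m=0$ a.e.\ on $A\times A^c$. In other words, for a.e.\ $y\in A^c$ the plane $y+T_yM$ contains almost all of $A$.

Two distinct $N$-planes meet in a $\mu$-null set. Hence these planes all coincide with a single plane $P$, which carries $\mu$. By \eqref{eq:stat} the density of $\mu$ on $P$ has vanishing distributional gradient, so it is a constant $\theta\ge1$. Let $x_0$ be the point of $P$ nearest to the origin. By \eqref{eq:main} for Lebesgue measure on $P$, centered at $x_0$, the left side of \eqref{eq:main} is at least
$$
\theta\,\cC_{N,s,p}\int\frac{|u(x)|^p}{|x-x_0|^{ps}}\,d\mu(x)\,.
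$$
This exceeds the right side of \eqref{eq:main} unless $\theta=1$ and $x_0=0$, as claimed.

\subsection{Sharpness of the constant}\label{sec:sharp}

The constant in \eqref{eq:main} cannot be increased, since by \cite{FS} it is sharp for a plane through the origin. This completes the proof of Theorem \ref{main}.

Let us show that it is also sharp for many individual varifolds. Assume that $\mu(\{|x|<r\})\le Cr^N$ for all $r$, and that the measures $\mu_\epsilon:=\epsilon^{-N}\mu(\epsilon\,\cdot)$ converge vaguely, as $\epsilon\to0$, to Lebesgue measure on an $N$-dimensional subspace $P$. By the monotonicity formula \cite[\S17]{Si}, every ball of radius $r$ has $\mu_\epsilon$-measure at most $Cr^N$.

Fix $u\in C_c^\infty(\R^d)$ and consider \eqref{eq:main} for $\mu_\epsilon$. On the left, the regions $|x-y|<\eta$ and $|x-y|>1/\eta$ contribute $O(\eta^{p(1-s)})$ and $O(\eta^{ps})$, respectively. On the right, the region $|x|<\eta$ contributes $O(\eta^{N-ps})$. These bounds are uniform in $\epsilon$, so both sides converge to the corresponding integrals over $P$. The quotient of the two sides for $\mu_\epsilon$ and $u$ is the same as for $\mu$ and $u(\cdot/\epsilon)$. Hence the best constant for $\mu$ is exactly $\cC_{N,s,p}$.

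\subsection{The case $p>N/s$}\label{sec:cones}

Let $\mu$ be Lebesgue measure on a plane not containing the origin, and let $u\in C_c^\infty(\R^d)$ with $u(0)=1$. For $u(\cdot/L)$ the left side of \eqref{eq:main} is $O(L^{N-ps})$ as $L\to\infty$, while the integral on the right has a positive limit. So there is no analog of Theorem \ref{main} for general $\mu$ if $p>N/s$. For cones, however, this half of \eqref{eq:fs} extends as well.

\begin{proposition}
Let $0<s<1$ and $p>N/s$. Let $\mu$ be a stationary $N$-varifold in $\R^d$ with $\mu(tA)=t^N\mu(A)$ for all $t>0$ and all Borel sets $A$. Then \eqref{eq:main} holds for all $u\in C_c^1(\R^d\setminus\{0\})$.
\end{proposition}

\begin{proof}
By the monotonicity formula, $\Pi(x)x=x$ for $\mu$-a.e.\ $x$. Thus $\Delta_M$ acts on radial functions as the Laplacian of $\R^N$. Let $f\in C_c^\infty(\R^N)$ be radial. Then $G_m*f$ is smooth, radial and exponentially decaying. Regarding both as radial functions on $\R^d$, we conclude from \eqref{eq:parts} that $R_mf=G_m*f$.

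Write $d\mu=r^{N-1}dr\,d\mu'(\sigma)$ with a finite measure $\mu'$ on $\Sph^{d-1}$. Put $v:=|u|^p$ and
$$
\tilde v(x):=\frac1{|\Sph^{N-1}|}\int v(|x|\sigma)\,d\mu'(\sigma)\,,\qquad x\in\R^N\,.
$$
The identity $R_mf=G_m*f$ implies that for bounded Borel functions $h$,
$$
\iint v(x)\,h(|x|,|y|)\,d\pi_m=\iint_{\R^N\times\R^N}\tilde v(x)\,h(|x|,|y|)\,G_m(x-y)\,dx\,dy\,.
$$
By symmetry the same holds with $v(y)$ and $\tilde v(y)$. Let $h$ be the characteristic function of $\{\tilde v(x)<\lambda\tilde v(y)\}$. Since $\min\{v(x),\lambda v(y)\}\le hv(x)+(1-h)\lambda v(y)$, we get
$$
\iint\min\{v(x),\lambda v(y)\}\,d\pi_m\le\iint_{\R^N\times\R^N}\min\{\tilde v(x),\lambda\tilde v(y)\}\,G_m(x-y)\,dx\,dy\,.
$$
Put $\tilde u:=\tilde v^{1/p}$. As $\int v\,d\mu=\int\tilde v\,dx$, formulas \eqref{eq:Em} and \eqref{eq:num1} show that
$$
E_m[u]\ge E_m[|u|]\ge\iint_{\R^N\times\R^N}|\tilde u(x)-\tilde u(y)|^p\,G_m(x-y)\,dx\,dy\,.
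$$
By Lemma \ref{kernel} and \eqref{eq:sub}, the left side of \eqref{eq:main} is therefore at least the left side of \eqref{eq:fs} for $\tilde u$. The right sides are equal. Since $\tilde u$ is Lipschitz with compact support in $\R^N\setminus\{0\}$, the assertion follows from \eqref{eq:fs}.
\end{proof}

\appendix

\section{A calibration for the resolvent equation}\label{sec:app}

Here we prove Lemma \ref{calib}. Throughout, $G=G^{(n)}$, and $\rho$ and $r$ are positive numbers. We begin with some facts about Bessel functions; see \cite{W}. Let $\nu:=n/2-1$, and put $a(\rho):=\rho^{-\nu}I_\nu(\rho)$ and $b(\rho):=\rho^{-\nu}K_\nu(\rho)$. Both functions solve $(\rho^{n-1}f')'=\rho^{n-1}f$, and $\rho^{n-1}(a'b-ab')=1$. Let
$$
i:=\frac{a'}a=\frac{I_{\nu+1}}{I_\nu}\,,\qquad k:=-\frac{b'}b=\frac{K_{\nu+1}}{K_\nu}\,.
$$

\begin{lemma}\label{bessel}
The functions $i(\rho)/\rho$ and $k(\rho)$ are positive and non-increasing, and
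\begin{equation}\label{eq:bessel}
0<\frac1{i(\rho)}-\frac n\rho<1<\frac1{k(\rho)}+\frac n\rho\,.
\end{equation}
\end{lemma}

\begin{proof}
The product formula for $I_\nu$ gives $i(\rho)/\rho=\sum_l2/(\rho^2+j_{\nu,l}^2)$, where the $j_{\nu,l}$ are the positive zeros of $J_\nu$. Monotonicity of $k$ means that $b$ is log-convex. For $n=1$, $b$ is a multiple of $e^{-\rho}$. For $n\ge2$, both $\rho^{-\nu}$ and $K_\nu(\rho)=\int_0^\infty e^{-\rho\cosh t}\cosh(\nu t)\,dt$ are log-convex. By the recurrence relations, the two expressions in \eqref{eq:bessel} equal $I_{\nu+2}/I_{\nu+1}$ and $K_{\nu+2}/K_{\nu+1}$. It remains to recall that, for positive order, $I$ decreases and $K$ increases with the order.
\end{proof}

Let $U(\rho,r):=\int_{\{|y|<r\}}G(\rho e-y)\,dy$, so that $F_\kappa(\rho)=U(\rho,\kappa\rho)$. As a radial function of the first variable, $U$ is the bounded $C^1$ solution on $\R^n$ of
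\begin{equation}\label{eq:Ueq}
-\Bigl(\partial_\rho+\frac{n-1}\rho\Bigr)\partial_\rho U=\one_{\{\rho<r\}}-U\,.
\end{equation}
Hence $U=r^{n-1}a'(r)b(\rho)$ for $r\le\rho$, and $U=1+r^{n-1}b'(r)a(\rho)$ for $r\ge\rho$. In particular,
\begin{equation}\label{eq:Uder}
\begin{aligned}
\partial_\rho U&=-k(\rho)\,U\,,&\partial_rU&=U/i(r)&&\text{if } r\le\rho\,,\\
\partial_\rho U&=-i(\rho)\,(1-U)\,,\quad&\partial_rU&=(1-U)/k(r)\quad&&\text{if } r\ge\rho\,.
\end{aligned}
\end{equation}
The first derivatives of $U$ are continuous, and they are smooth up to the diagonal from either side. They are therefore locally Lipschitz on $(0,\infty)\times[0,\infty)$. Moreover,
\begin{equation}\label{eq:Ur}
\partial_rU=r^{n-1}\,a(\min\{\rho,r\})\,b(\max\{\rho,r\})>0\,,
\end{equation}
and $U(\rho,\cdot)$ increases from $0$ to $1$. So $(\rho,r)\mapsto(U(\rho,r),\rho)$ is a $C^1$ diffeomorphism of $(0,\infty)^2$ onto $(0,1)\times(0,\infty)$.

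\begin{proof}[Proof of Lemma \ref{calib}]
\emph{Step 1.} We define the three functions. Let $\tilde U(\rho,r):=U(\rho,\kappa r)$ and
$$
g(\zeta,\rho):=\min\{k(\rho)\,\zeta,\ i(\rho)(1-\zeta)\}\,.
$$
By \eqref{eq:Uder} and the continuity of $\partial_\rho U$, we have $\partial_\rho U=-g(U,\rho)$ and $\partial_\rho\tilde U=-g(\tilde U,\rho)$. Define $\chi$ by
$$
\chi(U(\rho,r),\rho):=\tilde U(\rho,r)\,,\qquad\chi(0,\rho):=0\,,\qquad\chi(1,\rho):=1\,,
$$
and write $\tilde g:=g(\chi,\rho)$. For $0<\zeta<1$ differentiation gives
\begin{equation}\label{eq:chider}
\partial_\zeta\chi=\partial_r\tilde U/\partial_rU>0\,,\qquad\partial_\rho\chi=g\,\partial_\zeta\chi-\tilde g\,.
\end{equation}
By \eqref{eq:Ur}, $\partial_\zeta\chi$ equals $\kappa^na(\kappa r)/a(r)$ for $r<\rho/\kappa$, and $\kappa^nb(\kappa r)/b(r)$ for $r>\rho$. These expressions have finite limits as $r\to0$ and $r\to\infty$, respectively. Thus both derivatives in \eqref{eq:chider} extend continuously to $\zeta=0$ and $\zeta=1$, and $\chi\in C^1([0,1]\times(0,\infty))$. Finally, put
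$$
\Psi(\zeta,\rho):=\int_0^\zeta\bigl(g\,\partial_\zeta\chi+\tilde g\bigr)(\zeta',\rho)\,d\zeta'\ \ge0\,.
$$
Then \eqref{eq:c1} follows from \eqref{eq:chider}.

\emph{Step 2.} We prove \eqref{eq:c2}. Let $\hat\Psi(\rho,r):=\Psi(U,\rho)$ and $\hat S(\rho,r):=S(U,\rho)$. Both vanish at $r=0$. Note that $\tilde U>F_\kappa(\rho)$ if and only if $\rho<r$, and that $U>F_{1/\kappa}(\rho)$ if and only if $\rho<\kappa r$. Hence
\begin{equation}\label{eq:hat}
\begin{aligned}
\partial_r\hat\Psi&=-\partial_\rho U\,\partial_r\tilde U-\partial_\rho\tilde U\,\partial_rU\,,\\
\partial_r\hat S&=\bigl(\one_{\{\rho<r\}}-U\bigr)\,\partial_r\tilde U+\bigl(\one_{\{\rho<\kappa r\}}-\tilde U\bigr)\,\partial_rU\,.
\end{aligned}
\end{equation}
The first expression is locally Lipschitz. By \eqref{eq:Ueq} it satisfies, for $r\ne\rho,\rho/\kappa$,
$$
\Bigl(\partial_\rho+\frac{n-1}\rho\Bigr)\partial_r\hat\Psi=\partial_r\hat S-\partial_r\bigl(\partial_\rho U\,\partial_\rho\tilde U\bigr)\,.
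$$
Integration in $r$ gives $(\partial_\rho+\frac{n-1}\rho)\hat\Psi=S-g\tilde g$, and in particular $\hat\Psi$ is of class $C^1$. By the chain rule,
$$
\partial_\rho\hat\Psi=\partial_\rho\Psi-g\,\partial_\zeta\Psi=\partial_\rho\Psi-g^2\,\partial_\zeta\chi-g\tilde g\,.
$$
This proves \eqref{eq:c2} for $0<\zeta<1$. That formula shows that $\partial_\rho\Psi$ extends continuously to $\zeta=0$ and $\zeta=1$. Hence $\Psi\in C^1([0,1]\times(0,\infty))$, and \eqref{eq:c2} holds everywhere.

\emph{Step 3.} We reduce \eqref{eq:c3} to the case $\zeta=1$. Fix $\rho$ and let
$$
T(r):=\frac n\rho\,\hat\Psi(\rho,r)-\hat S(\rho,r)\,.
$$
Since $T(0)=0$, it suffices for the reduction to show that $T$ increases on $(0,\rho)$ and decreases on $(\rho,\infty)$. By \eqref{eq:hat} and \eqref{eq:Uder},
$$
T'(r)=\ell(r)\,\partial_r\tilde U+\ell(\kappa r)\,\partial_rU\,,
$$
where
$$
\ell(r):=\begin{cases}
\bigl(1+nk(\rho)/\rho\bigr)\,U(\rho,r)&\text{if } r<\rho\,,\\[2pt]
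-\bigl(1-ni(\rho)/\rho\bigr)\,\bigl(1-U(\rho,r)\bigr)&\text{if } r>\rho\,.
\end{cases}
$$
By \eqref{eq:bessel}, $\ell$ is positive for $r<\rho$ and negative for $r>\rho$. So $T'>0$ for $r<\rho/\kappa$, and $T'<0$ for $r>\rho$. In the remaining range $\rho/\kappa<r<\rho$, formula \eqref{eq:Uder} gives
$$
\frac{T'(r)}{U\,(1-\tilde U)}=\frac{\kappa}{k(\kappa r)}\Bigl(1+\frac{nk(\rho)}\rho\Bigr)-\frac1{i(r)}\Bigl(1-\frac{ni(\rho)}\rho\Bigr)\,.
$$
By Lemma \ref{bessel}, $k(\kappa r)\le k(\rho)$ and $i(r)\ge r\,i(\rho)/\rho\ge i(\rho)/\kappa$ in this range. The right side is therefore at least
$$
\kappa\left[\Bigl(\frac1{k(\rho)}+\frac n\rho\Bigr)-\Bigl(\frac1{i(\rho)}-\frac n\rho\Bigr)\right],
$$
which is positive by \eqref{eq:bessel}.

\emph{Step 4.} We prove \eqref{eq:c3} for $\zeta=1$. Let $\psi(\rho):=\Psi(1,\rho)$. Since $g(1,\rho)=0$, equation \eqref{eq:c2} gives
$$
\psi'+\frac{n-1}\rho\,\psi=S(1,\rho)=1-F_\kappa(\rho)-F_{1/\kappa}(\rho)\,.
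$$
In particular $n\psi/\rho-S(1,\rho)=-\rho\,(\psi/\rho)'$, so we have to show that $\psi/\rho$ is non-increasing. Integrating the equation, we find
\begin{equation}\label{eq:psi}
\frac{\psi(\rho)}\rho=\frac{C}{\rho^n}+\frac1{|\Sph^{n-1}|\,\rho^n}\int_{\{|x|<\rho\}}\bigl(1-F_\kappa(|x|)-F_{1/\kappa}(|x|)\bigr)\,dx\,.
\end{equation}
Here $C=\lim_{\rho\to0}\rho^{n-1}\psi(\rho)\ge0$, so the first term is non-increasing.

The integral of $1-F_\kappa$ in \eqref{eq:psi} equals the integral of $G(x-y)$ over $\{|x|<\rho,\ |y|>\kappa|x|\}$. After exchanging $x$ and $y$, the integral of $F_{1/\kappa}$ equals the integral of $G(x-y)$ over $\{|y|<\rho,\ |y|>\kappa|x|\}$. Because $\kappa\ge1$, the second set is contained in the first. With the substitution $x=\rho\xi$, $y=x+z$, the second term in \eqref{eq:psi} thus becomes
$$
\frac1{|\Sph^{n-1}|}\int_{\{|\xi|<1\}}\int_{\R^n}\one_{\{|\xi+z/\rho|>\max\{1,\kappa|\xi|\}\}}\ G(z)\,dz\,d\xi\,.
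$$
The point $\xi$ lies in the centered ball of radius $\max\{1,\kappa|\xi|\}$, and a ray that has left a ball does not return to it. So the integrand is non-increasing in $\rho$ for all $\xi$ and $z$. This proves \eqref{eq:c3} and the lemma.
\end{proof}

\end{document}
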